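\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,array,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

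\begin{document}

\title[Two constructions of aCM vector bundles]{Two direct constructions of aCM vector bundles\\ on projective surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{aCM vector bundle, representation type, Serre construction}

\begin{abstract}
Ballico, Huh and Pons-Llopis constructed families of indecomposable arithmetically Cohen--Macaulay (aCM) bundles of every rank $r\ge2$ on six classes of polarized surfaces. We give a short proof of their theorem, in which each bundle is defined by a single extension or by a single cocycle. For three of the classes the original argument needs a condition on the polarization that is missing from the statement. We keep this condition and show that the statement is false without it: there is a polarized blow-up of a K3 surface with no aCM bundle of rank three.
\end{abstract}

\maketitle

\section{Introduction}

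One way to judge how complicated a polarized variety is consists in counting its indecomposable vector bundles without intermediate cohomology. The vocabulary comes from quivers. One speaks of finite, tame or wild representation type, and the last term means that such bundles move in families of unbounded dimension. We work over $\CC$.

\begin{definition}
Let $X$ be a Cohen--Macaulay projective variety with an ample line bundle $\Oo_X(1)$. A vector bundle $\Ee$ on $X$ is \emph{aCM} if $H^i(\Ee(t))=0$ whenever $0<i<\dim X$ and $t\in\ZZ$. A \emph{good family} is a vector bundle on $X\times\Gamma$, with $\Gamma$ an irreducible variety, whose members $\Ee_\alpha$, $\alpha\in\Gamma$, are indecomposable and aCM, each isomorphism class occurring only finitely many times. Its dimension is $\dim\Gamma$.
\end{definition}

On $\PP^n$ every aCM bundle splits \cite{Ho}, and on an elliptic curve the indecomposable ones form one-parameter families \cite{At}. Among arithmetically Cohen--Macaulay subvarieties of projective space, those of finite type are listed in \cite{EH}, and nearly all the others are wild \cite{FP}. For many other embedded surfaces wildness is obtained from Ulrich bundles; see \cite{Ca}. In the opposite direction, Anghel \cite{An} has found polarized surfaces of general type with no aCM bundle at all.

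Ballico, Huh and Pons-Llopis \cite{BHP} treated polarizations that are merely ample, and all ranks. Our aim is a simpler proof of their main result \cite[Theorem 1.2]{BHP}. All numbering and comments refer to the arXiv version of July 2018. As in the proofs given there, $\pi:X\to Y$ stands for a composition of blow-ups at smooth points, possibly none.

\begin{theorem}\label{main}
Let $X$ be an integral projective surface with an ample line bundle $\Oo_X(1)$, as in one of the following rows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
no. & $X$ & $b_X(r)$\\
\hline\hline
$1$ & $\pi:X\to Y$, where $\omega_Y\cong\Oo_Y$ and $q(Y)=0$ & $2r$\\ \hline
$2$ & $\omega_X$ invertible, $h^0(\omega_X)=q(X)=0$, $h^0(\omega_X^{\otimes2})=1$ & $2\lceil r/2\rceil$\\ \hline
$3$ & smooth, $q(X)=1$, $\omega_X^\vee(1)$ trivial or ample & $1$\\ \hline
$4$ & $\pi:X\to Y$, where $Y$ is abelian; $\omega_X^\vee(1)$ trivial or ample & $r+1$\\ \hline
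$5$ & $\pi:X\to Y$, where $Y$ is hyperelliptic & $1$\\ \hline
$6$ & $\omega_X\cong\Oo_X(1)$, $h^1(\omega_X^{\otimes t})=0$ for all $t\in\ZZ$, $p_g\ge3$ & $r$\\ \hline
\end{tabular}
\end{center}
Assume the following condition on the polarization:
\begin{itemize}
\item[(P)] in cases $1$ and $2$ the line bundle $\Oo_X$ is aCM; in case $5$ some line bundle on $X$ is aCM.
\end{itemize}
Then for every $r\ge2$ there is a good family of rank $r$ and dimension $b_X(r)$ on $X$.
\end{theorem}

Condition (P) is not printed in the theorem of \cite{BHP}, but the proof there depends on it (Remark \ref{needed}). In case 2 it is the standing assumption of \cite[Remark 3.1]{BHP}. In case 5 it follows from the ampleness of $\omega_X^\vee(1)$, which appears in \cite[Remark 1.4]{BHP}. In case 1 it is used tacitly. It holds for every polarization if $X=Y$, however singular $Y$ is in case 1, and also if $X$ is an Enriques surface (Proposition \ref{auto}). The statement without (P) cannot be proved, because its case 1 is false.

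\begin{theorem}\label{counter}
Let $Y$ be a K3 surface with $\Pic Y=\ZZ L$ and $L^2=226$. Let $X$ be its blow-up at a very general point, with exceptional curve $E$. Then $L-15E$ is ample, and no vector bundle of rank three on $X$ is aCM with respect to it.
\end{theorem}

We do not decide whether (P) can be dropped in cases 2 and 5.

The proof of Theorem \ref{main} rests on two constructions. On regular surfaces we use Serre's construction \cite[Theorem 5.1.1]{HL} in higher rank, starting from $n$ general points and a general subspace $V\subset\CC^n$ (Proposition \ref{points}). The shape of the extension, and the idea of recovering the points from an evaluation map, are taken from \cite{BHP}. There the quotient sheaf is assembled inductively from ideal sheaves of two or three points. It is shown to be indecomposable through Jordan--H\"older and Harder--Narasimhan filtrations, and the vanishing is obtained by degenerating to direct sums over a tower of parameter spaces. A general $V$ removes all these steps. The quotient is then simple, and $H^1(\Ee(t))$ has a closed formula in terms of $V$ and $V^\perp$, the pair that underlies the Gale transform \cite{EP}. In case 6 we even obtain dimension $2r$.

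On irregular surfaces we exponentiate a \v{C}ech cocycle over $\CC[z]/(z^r)$ (Proposition \ref{jets}). In cases 3 and 4 this gives bundles already used in \cite{BHP}, but we need neither Atiyah's classification \cite{At}, nor Mukai's correspondence \cite{Muk}, nor punctual Hilbert schemes, nor generic vanishing. On abelian $g$-folds, Mondal and Barik \cite{MB} have given a \v{C}ech construction of $(2g-1)$-dimensional families with the same endomorphism algebra $\CC[z]/(z^r)$.

Sections \ref{sK3}--\ref{sgen} contain the whole proof of Theorem \ref{main}. Since $\Gamma$ may be replaced by a subvariety, it suffices to find good families of dimension at least $b_X(r)$. Section \ref{sP} concerns only the role of (P). We write $H$ and $K$ for the classes of $\Oo_X(1)$ and $\omega_X$, and set $d:=H^2$ and $k:=K\cdot H$.

\section{K3-like surfaces}\label{sK3}

Here $X$ is an integral projective surface with $\omega_X$ invertible. A dualizing sheaf satisfies Serre's condition $S_2$, so $X$ is Cohen--Macaulay. Hence Serre duality holds, and with it the Riemann--Roch formula $\chi(D)=\chi(\Oo_X)+\frac12D\cdot(D-K)$ for Cartier divisors. We state the first construction in the generality needed for cases 1, 2 and 6.

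\begin{proposition}\label{points}
Let $\Ll$ and $\Mm$ be aCM line bundles with $\varepsilon:=h^0(\Ll\otimes\Mm)\le1$ and $h^0(\Ll\otimes\Mm\otimes\omega_X^\vee)\le1$. Let $0<v<n$ be integers, set $w:=n-\varepsilon v$, and suppose that
\begin{equation}\label{count}
v\,h^0(\Ll(t))+w\,h^0(\Mm(-t))\ge n\qquad\text{for all }t\in\ZZ.
\end{equation}
Then $X$ carries a good family of rank $v+w$ and dimension $2n$.
\end{proposition}

\begin{proof}
The line bundle $\Aa:=\omega_X\otimes\Mm^\vee$ is aCM by duality. Trivialize $\Ll$, $\Mm$ and $\Oo_X(1)$ on a dense open set $U\subset X_{\rm reg}$, in such a way that the global sections of $\Ll\otimes\Mm$ become constants. Take general points $p_1,\dots,p_n\in U$, forming a set $S$, and a general $v$-dimensional subspace $V\subset\CC^n=H^0(\Oo_S)$. For $x\in\CC^n$ and a function $s$ on $U$ write $xs:=(x_is(p_i))_i$. The map $x\otimes s\mapsto xs$ defines a sheaf $\Jj$ by
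\[
0\to\Jj\to V\otimes\Ll\to\Oo_S\to0.
\]
The cohomology sequences give
\[
H^1(\Jj(t))=\CC^n/\,V\!\cdot\! H^0(\Ll(t)),\qquad
H^1(\Jj\otimes\Mm)\supset Q:=\CC^n/\,V\!\cdot\! H^0(\Ll\otimes\Mm).
\]
Thus $Q=\CC^n/V$ if $\varepsilon=1$, and $Q=\CC^n$ if $\varepsilon=0$. In both cases $W:=Q^\vee$, which is $V^\perp$ or $\CC^n$, is a general $w$-dimensional subspace of $\CC^n$.

Choose a projection $\rho:H^1(\Jj\otimes\Mm)\to Q$. By Serre duality $\Ext^1(\Jj,Q\otimes\Aa)=\Hom(H^1(\Jj\otimes\Mm),Q)$. So there is an extension
\begin{equation}\label{ext}
0\to Q\otimes\Aa\to\Ee\to\Jj\to0
\end{equation}
whose twist by $\Mm$ has $\rho$ as its coboundary map to $Q\otimes H^2(\omega_X)=Q$. The rank of $\Ee$ is $v+w$.

\smallskip
\emph{$\Ee$ is locally free.} This is the usual Cayley--Bacharach argument. The stalk of $\Jj$ at $p_i$ is the sum of the maximal ideal $\mathfrak m$ and a free module, and $\Ext^1(\mathfrak m,\Oo_{X,p_i})\cong\CC$ is spanned by the Koszul sequence. Hence $\Ee_{p_i}$ is free unless \eqref{ext} splits at $p_i$. Suppose it does, and let $\Jj'\supset\Jj$ be the sheaf defined by omitting $p_i$. The image of the class of \eqref{ext} in $\Ext^2(\Jj'/\Jj,Q\otimes\Aa)$ is computed at $p_i$, so it is zero. The class therefore comes from $\Jj'$, which means that $\rho$ factors through $H^1(\Jj'\otimes\Mm)$. The $i$-th coordinate vector of $\CC^n$ vanishes in this group, hence in $Q$. This is impossible, since $V$ is a general proper subspace.

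\smallskip
\emph{$\Ee$ is aCM.} As $\Aa$ is aCM, $H^1(\Ee(t))$ is the kernel of the coboundary map
\[
H^1(\Jj(t))\to Q\otimes H^2(\Aa(t))=\Hom\big(H^0(\Mm(-t)),Q\big).
\]
Coboundary maps commute with multiplication by $s\in H^0(\Mm(-t))$, so this one sends the class of $x\in\CC^n$ to $s\mapsto\rho(xs)$. Therefore
\begin{equation}\label{formula}
H^1(\Ee(t))=\frac{\big(W\cdot H^0(\Mm(-t))\big)^\perp}{V\cdot H^0(\Ll(t))}.
\end{equation}
There are three possibilities.
\begin{itemize}
\item[(i)] $H^0(\Mm(-t))=0$. Write $V$ as the image of $\CC^v$ under $n$ general linear forms $\lambda_i$. The functions $(p,\lambda)\mapsto\lambda(u)s(p)$, for $u\in\CC^v$ and $s\in H^0(\Ll(t))$, span a space of dimension $v\,h^0(\Ll(t))\ge n$ on the integral variety $U\times(\CC^v)^\vee$. The $n$ general points $(p_i,\lambda_i)$ impose independent conditions on this space. So the denominator of \eqref{formula} is $\CC^n$.
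\item[(ii)] $H^0(\Ll(t))=0$. The same argument gives $W\cdot H^0(\Mm(-t))=\CC^n$, so the numerator is zero.
\item[(iii)] There are nonzero sections $s$ of $\Mm(-t)$ and $s'$ of $\Ll(t)$. Then $\varepsilon=1$ and we may assume $ss'=1$ on $U$. Any $x$ in the numerator satisfies $xs\in V$, so $x=(xs)s'$ lies in the denominator.
\end{itemize}
Only finitely many $t$ restrict the choice of $(S,V)$, because for $t\gg0$ the sections of $\Ll(t)$ and of $\Mm(t)$ separate any $n$ distinct points.

\smallskip
\emph{$\Ee$ determines $S$.} Since $h^0(\Aa^\vee\otimes\Ll)\le1$, a nonzero map $\Aa\to V\otimes\Ll$ has the form $x\otimes s$, with $s$ vanishing nowhere on the general set $S$. Then $xs\ne0$, and so $\Hom(\Aa,\Jj)=0$. It follows that $Q\otimes\Aa$ is the image of the evaluation map $\Hom(\Aa,\Ee)\otimes\Aa\to\Ee$, and $S$ is the locus where its cokernel is not locally free.

\smallskip
\emph{$\Ee$ is indecomposable.} An endomorphism of $\Jj$ extends to $\Jj^{\vee\vee}=V\otimes\Ll$. It is thus an endomorphism of $V$ preserving the $n\ge v+1$ general hyperplanes $x_i=0$, hence a scalar. Now let $e\in\End(\Ee)$ be idempotent. It preserves $Q\otimes\Aa$ by the previous step. Replacing $e$ by $1-e$ if necessary, we may assume that it induces zero on $\Jj$. Then $e$ is a map $\Ee\to Q\otimes\Aa$ extending some $g\in\End(Q)$. So the push-out of \eqref{ext} by $g$ splits, that is, $g\rho=0$. Hence $g=0$ and $e=e^2=0$.

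\smallskip
Finally fix $V$, and let $(p_1,\dots,p_n)$ vary in a small affine open set $\Gamma\subset U^n$. The sheaves $\Jj$ form a flat family. By generic base change we may assume that the spaces $H^1(\Jj\otimes\Mm)$ and $\Ext^1(\Jj,\Aa)$ are the fibres of dual vector bundles on $\Gamma$. As $\Gamma$ is affine, $\rho$ can be chosen to depend regularly on the points, and it defines an extension on $X\times\Gamma$ restricting to \eqref{ext} on each fibre; cf.\ \cite{La}. In this family each isomorphism class occurs at most $n!$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case $1$]
The class $K$ is that of an effective $\pi$-exceptional divisor. Hence $k\ge0$, $h^0(\omega_X)=h^0(\omega_X^{\otimes2})=1$ and $\chi(\Oo_X)=2$. By (P) and duality $\omega_X$ is aCM, and
\[
h^0(\omega_X(t))=2+\tfrac12t(td+k)\ge3\qquad\text{for }t>0.
\]
Apply Proposition \ref{points} with $\Ll=\Mm=\omega_X$, $n=r$, $v=\lfloor r/2\rfloor$ and $w=\lceil r/2\rceil$. Condition \eqref{count} is an equality for $t=0$, and for $t\ne0$ it follows from $3\lfloor r/2\rfloor\ge r$.
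\end{proof}

\section{Enriques-like surfaces}\label{sEnr}

Now let $X$ be as in case 2. Then $\chi(\Oo_X)=1$, and $k\ge0$ because $2K$ is effective. For $t>0$ we have $h^0(\omega_X(t))\ge1+\frac12t(td+k)\ge2$. Since $h^0(\omega_X^{\otimes2})=1$, this forces $h^2(\Oo_X(t))=h^0(\omega_X(-t))=0$. By (P) the line bundles $\Oo_X$ and $\omega_X$ are aCM, and
\begin{equation}\label{rr}
h^0(\Oo_X(t))=1+\tfrac12t(td-k)\qquad\text{for }t\ge0.
\end{equation}
Taking $t=1$ shows that either $k\le d$ or $k=d+2$.

\begin{proof}[Proof of Theorem \ref{main} in case $2$]
\emph{Suppose that $k\le d$ and $r=2n-1$.} Apply Proposition \ref{points} with $\Ll=\omega_X$, $\Mm=\Oo_X$ and $v=n-1$, so that $\varepsilon=0$ and $w=n$. For $t>0$ the first term of \eqref{count} is at least $2(n-1)\ge n$. For $t\le0$ the second is at least $n$, by \eqref{rr}. The family has dimension $2n=2\lceil r/2\rceil$.

\smallskip
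\emph{Suppose that $k\le d$ and $r$ is even.} Put $j=0$ if $k<d$, and $j=1$ if $k=d$. By \eqref{rr}, $h^0(\Oo_X(t))$ equals $1$ for $0\le t\le j$ and is at least $2$ for $t>j$. Also $h^0(\omega_X^\vee(j))\le1$, as this line bundle has degree $jd-k\le0$. So Proposition \ref{points} applies with $\Ll=\Oo_X(j)$, $\Mm=\Oo_X$, $n=r$ and $v=w=r/2$. The family has dimension $2r$.

\smallskip
\emph{Suppose that $k=d+2$.} Here the standard construction from Kronecker modules suffices; cf.\ \cite{FP}. The line bundle $\Bb:=\omega_X(-2)$ is aCM and has no sections. As $k>0$, we have $h^2(\omega_X^{\otimes2})=0$, and so $1+K^2=\chi(\omega_X^{\otimes2})\le1$. Therefore
\[
\chi(\Bb^\vee)=1+2d-3k+K^2\le-d-5,
\]
and there are linearly independent classes $\eta_1,\dots,\eta_5\in\Ext^1(\Bb,\Oo_X)$. Set $a=\lceil r/2\rceil$ and $b=\lfloor r/2\rfloor$. Linear maps $T_1,\dots,T_5:\CC^b\to\CC^a$ define an aCM extension
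\[
0\to\Oo_X^{\oplus a}\to\Ee_T\to\Bb^{\oplus b}\to0
\]
with class $\sum\eta_l\otimes T_l$. Let $T_4$ and $T_5$ vary, and fix $T_1e_i=e_i$, $T_2e_i=e_{i+1}$, $T_3e_i=e_{i-1}$ on the standard bases, with $e_0=e_{a+1}=0$.

Since $H^0(\Bb)=0$, a map $f:\Ee_T\to\Ee_{T'}$ induces matrices $A$ on $\CC^a$ and $B$ on $\CC^b$ with $AT_l=T'_lB$. The equation for $l=3$ gives $Be_1=ce_1$ for some $c$. Those for $l=1,2$ then give $A=c$ and $B=c$, one basis vector at a time. If $f$ is an isomorphism, it follows that $T=T'$. If $f$ is an endomorphism, then $(f-c)^2=0$, so $\Ee_T$ is indecomposable. We obtain a good family of dimension $2ab\ge2\lceil r/2\rceil$.
\end{proof}

\section{Irregular surfaces}\label{sirr}

The second construction works in any dimension. Let $X$ be a smooth polarized projective variety with $q:=h^1(\Oo_X)\ge1$.

\begin{proposition}\label{jets}
If $X$ has an aCM line bundle, then for every $r\ge2$ it carries a good family of rank $r$ and dimension $(q-1)r+1$, whose members are pairwise non-isomorphic.
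\end{proposition}

\begin{proof}
Take a component of $\Pic X$ that contains an aCM line bundle. By Serre vanishing and duality, the aCM condition on this component involves only finitely many twists. It therefore defines an open subset $\Omega$, of dimension $q$.

Put $R=\CC[z]/(z^r)$. The exponential gives $(\Oo_X\otimes R)^*\cong\Oo_X^*\times(\Oo_X\otimes zR)$. So each $\xi\in H^1(\Oo_X)\otimes zR$ defines an invertible $\Oo_X\otimes R$-module $\Uu_\xi$, with transition functions $\exp\xi$, and this module determines $\xi$. Write $H^1(\Oo_X)=\CC\eta\oplus N$ with $\eta\neq0$, and consider
\[
\Ll\otimes\Uu_\xi,\qquad\text{where }\Ll\in\Omega,\quad \xi=\eta z+\sum_{i=1}^{r-1}\theta_iz^i,\quad\theta_i\in N.
\]
Over $\Oo_X$ these are vector bundles of rank $r$. A Poincar\'e bundle and cocycles representing a basis of $H^1(\Oo_X)$ make them a family over $\Omega\times N^{r-1}$, which has dimension $q+(q-1)(r-1)=(q-1)r+1$. The filtration by the $z^i\Uu_\xi$ has quotients $\Oo_X$, so $\Ll\otimes\Uu_\xi$ is aCM.

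For $i\le r-2$, the sheaf $z^i\Uu_\xi/z^{i+2}\Uu_\xi$ is the self-extension of $\Oo_X$ with class $\eta+\theta_1\ne0$. A global section of $z^i\Uu_\xi$ not lying in $z^{i+1}\Uu_\xi$ would split it. Hence all global sections lie in $z^{r-1}\Uu_\xi\cong\Oo_X$, and $h^0(\Uu_\xi)=1$. Applying $\Hom_{\Oo_X}(-,\Uu_\xi)$ to the filtration gives $\dim\End_{\Oo_X}(\Uu_\xi)\le r$. Thus $\End_{\Oo_X}(\Uu_\xi)=R$. This ring is local, so $\Ll\otimes\Uu_\xi$ is indecomposable.

Suppose that $\Ll\otimes\Uu_\xi\cong\Ll'\otimes\Uu_{\xi'}$. The filtrations yield a nonzero map $\Ll\to\Ll'$, which is an isomorphism because the two are numerically equivalent. The resulting isomorphism $\Uu_\xi\cong\Uu_{\xi'}$ induces an automorphism $\sigma$ of the endomorphism algebra $R$, and is $\sigma$-semilinear. Hence $\xi'=\sigma(\xi)$. Comparing the coefficients of $\eta$ gives $\sigma(z)=z$, so $\xi'=\xi$.
\end{proof}

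\begin{proof}[Proof of Theorem \ref{main} in cases $3$, $4$ and $5$]
We have $q=1$, $2$ and $1$ respectively, so $(q-1)r+1=b_X(r)$. It remains to find one aCM line bundle, and in case 5 this is (P).

In cases 3 and 4 take $\Ll\in\Pic^0X$ general. Then $h^0(\Ll)=0$, so $h^1(\Ll)=h^2(\Ll)-\chi(\Oo_X)$. In case 3 semicontinuity gives $h^2(\Ll)\le p_g=\chi(\Oo_X)$. In case 4 we have $\chi(\Oo_X)=0$ and $h^2(\Ll)=h^0(\omega_X\otimes\Ll^\vee)=0$, because $\pi_*\omega_X\cong\Oo_Y$ and $\Ll$ comes from a nontrivial element of $\Pic^0Y$. So $h^1(\Ll)=0$ in both cases, and likewise $h^1(\omega_X\otimes\Ll)=h^1(\Ll^\vee)=0$. Every twist $\Ll(t)$ is $\Ll$, or $\omega_X\otimes\Ll$, or the inverse of an ample line bundle, or $\omega_X$ tensored with an ample line bundle. By Kodaira vanishing, $\Ll$ is aCM.
\end{proof}

\begin{remark}
Let $X$ be smooth and birational to an abelian $n$-fold, with $\omega_X^\vee(1)$ ample. A nontrivial $\Ll\in\Pic^0X$ has no cohomology, so it is aCM by Kodaira vanishing. Proposition \ref{jets} then gives families of dimension $(n-1)r+1$, which is \cite[Theorem 1.3]{BHP}.
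\end{remark}

\section{Canonically polarized surfaces}\label{sgen}

Let $X$ be as in case 6. Then $\Oo_X$ is aCM, $h^0(\omega_X^\vee)=0$, and $h^0(\Oo_X(t))\ge p_g\ge3$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{main} in case $6$]
Apply Proposition \ref{points} with $\Ll=\Mm=\Oo_X$, $n=r$, $v=\lfloor r/2\rfloor$ and $w=\lceil r/2\rceil$. Condition \eqref{count} is an equality for $t=0$, and for $t\ne0$ it follows from $p_g\lfloor r/2\rfloor\ge r$. The family has dimension $2r$.
\end{proof}

As in \cite{BHP}, the bound $p_g\ge2$ is enough when $r$ is even. The proof of Theorem \ref{main} is now complete.

\section{Blown-up surfaces with an arbitrary polarization}\label{sP}

This section shows when (P) is automatic, where \cite{BHP} uses it, and what can happen without it.

\begin{proposition}\label{auto}
Let $X$ be as in case $1$ or $5$, or normal and as in case $2$. If $\omega_X^\vee(1)$ is ample, then {\rm(P)} holds. In particular it holds for every polarization when $K$ is numerically trivial.
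\end{proposition}

\begin{proof}
Case 5 then falls under case 3. In cases 1 and 2 we have $q(X)=0$. By duality it is therefore enough to prove $H^1(\omega_X\otimes\Nn)=0$ for every ample line bundle $\Nn$. On a normal projective surface this is Mumford's vanishing theorem \cite[Theorem 2]{Mum}.

Let $X$ be non-normal and as in case 1, with normalization $\nu:\widetilde X\to X$ and conductor curve $C\subset X$. Since $\omega_X$ is trivial near $C$, there is an exact sequence
\[
0\to\nu_*\omega_{\widetilde X}\to\omega_X\to\Oo_C\to0.
\]
Here $H^1(\omega_X)=0$, and $H^2(\omega_{\widetilde X})\to H^2(\omega_X)$ is a surjection of one-dimensional spaces. So $H^1(\Oo_C)=0$. By the exponential sequence, a line bundle on $C$ is then determined by its degrees on the components of $C_{\rm red}$. Any positive degrees are realized by an effective Cartier divisor, obtained by lifting local parameters at general points of $C_{\rm red}$. Hence there is a map $\Oo_C\to\Nn|_C$ with cokernel of finite length, and $H^1(\Nn|_C)=0$. Now tensor the sequence with $\Nn$ and apply Mumford's theorem on $\widetilde X$.
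\end{proof}

\begin{remark}\label{needed}
In cases 1 and 2 the proof in \cite{BHP} starts from an aCM extension $0\to\Oo_X\to\Gg\to\Ii_S\to0$, with $S$ finite. For $t<0$ the group $H^1(\Oo_X(t))$ injects into $H^1(\Gg(t))$. For $t>0$ it is a quotient of $H^1(\Gg(t))$, since $H^2(\Oo_X(t))=0$ by the argument at the start of Section \ref{sEnr}, which applies in both cases without (P). So such a $\Gg$ exists only if (P) holds. In case 5 the proof in \cite{BHP} starts from an aCM line bundle.

Those constructions do fail for some polarizations. Let $D$ be very ample on an Enriques or hyperelliptic surface $Y$. Let $X\subset Y\times\PP^1$ be the total space of a general pencil in $|3D|$, polarized by $\Oo_Y(D)\boxtimes\Oo_{\PP^1}(1)$. Then $d=7D^2$ and $k=9D^2$, so $\chi(\Oo_X(1))=\chi(\Oo_Y)-D^2<0$. The bundles of \cite{BHP} in cases 2 and 5 have $c_1$ numerically trivial and $c_2\ge0$. They therefore satisfy $\chi(\Ee(1))<0$ and are not aCM.
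\end{remark}

For Theorem \ref{counter} we use two known inequalities on a smooth projective surface.
\begin{itemize}
\item An integral curve $C$ with multiplicity $m\ge2$ at a very general point satisfies $C^2>m(m-1)$; see \cite[Lemma 1]{Xu} or \cite[Theorem A]{KSS}.
\item A slope-semistable bundle of rank $s$ satisfies Bogomolov's inequality $\Delta:=2sc_2-(s-1)c_1^2\ge0$; see \cite[Theorem 3.4.1]{HL}.
\end{itemize}
The ampleness argument below is modelled on Steffens' bound for Seshadri constants \cite{St}. Bogomolov's inequality is also the source of the obstruction in \cite{An}, which needs positive signature. Here we use instead that the rank is odd.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $H=L-15E$, so that $H^2=1$ and $H\cdot E=15$. Suppose that an integral curve of class $aL-mE$, with $a\ge1$, has degree $226a-15m\le0$. Then $m\ge226a/15$, so $m-1\ge15a$ and $m(m-1)\ge226a^2$. This contradicts the first inequality on $Y$. By the Nakai--Moishezon criterion $H$ is ample.

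The classes $H$ and $G:=15L-226E$ form an orthogonal basis of $\Pic X$, with $G^2=-226$ and $K=15H-G$. For a bundle of rank $s$ with $c_1=s(xH+yG)$, Riemann--Roch reads
\begin{equation}\label{chi}
\frac{\chi}{s}=2+\frac{x(x-15)}2-113\,y(y+1)-\frac{\Delta}{2s^2}.
\end{equation}
Assume that $\Ee$ is aCM of rank three.

If $\Ee$ is slope-semistable, twist it so that $7\le x\le8$. Since $y\in\frac13\ZZ$, we have $-y(y+1)\le\frac29$. Then \eqref{chi} gives $\chi(\Ee)/3\le2-28+\frac{226}9<0$, contradicting $h^1(\Ee)=0$.

So $\Ee$ is unstable. Replacing it by the aCM bundle $\Ee^\vee\otimes\omega_X$ if necessary, we may assume that its maximal destabilizing subsheaf is a line bundle $\Aa$. Twist so that $\Aa\cdot H=1$. Then $\Ff:=\Ee/\Aa$ is torsion-free of rank two, and all its nonzero subsheaves have slope less than $1$. By \eqref{chi} we have $\chi(\Aa)\le-5$, so $h^0(\Ff)\ge h^1(\Aa)\ge5$.

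A rank one subsheaf of $\Ff$ has degree at most $0$, and hence $h^0\le1$. So the wedge product with a fixed nonzero section is a map $H^0(\Ff)\to H^0(\det\Ff)$ with one-dimensional kernel. The class $D:=c_1(\Ff)$ thus satisfies $h^0(D)\ge4$ and $D\cdot H\le1$. It follows that $D\cdot H=1$, that every member of $|D|$ is integral, and that $D^2\le1$ by the Hodge index theorem. But $h^0(D)\ge4$ provides a member of $|D|$ singular at a chosen point, and a different member through that point. Hence $D^2\ge2$, a contradiction.
\end{proof}

\end{document}
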